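# Mechanical stability and the geometry of voids in nanoscale films

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive rigorous constraints on the voids that can occur in inherent structures (local potential-energy minima) of a film confined between attractive substrates. Simulations of nine Lennard-Jones films have indicated that ultrathin films fail through planar voids, at a weak substrate or between strong ones, whereas thicker films form bubbles. We prove selection rules of this kind for amorphous and crystalline structures of any size, assuming only a lower bound on particle separations. Let $L$ be the thickness, and let $\alpha$ and $\beta$ be the amplitudes of the pair and substrate attractions. A planar void with dense faces must have a width at least of order $1+(\beta L)^{1/4}$ if it is adhesive. For untruncated attractions, it must have a width at least of order $1+(\alpha L)^{1/4}+(\alpha/\beta)^{1/3}$ if it is cohesive. An atomistic construction shows that both conditions are sharp up to constant factors. In thicker films, flat voids of a given width have bounded radius. For the simulated Hamiltonian, a void of any shape that separates the substrates limits the normal tension to $O(L^{-3/4})$, and this exponent is optimal.

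## 1. Introduction

A solid only a few molecules thick need not break in the same way as a macroscopic sample. Its interfaces carry much of the load, and its thickness is comparable to the size of the defects that start the failure. Predicting where those defects can lie, and what shapes they can take, is a basic problem in the design of adhesives and coatings.

Shah and Truskett (2005) approached this problem by quenching nine confined Lennard-Jones (LJ) films to their inherent structures. Their thinnest films opened planar voids, at a substrate when its attraction was weak and in the middle of the film when it was strong. Their thickest films opened bubble-like voids. These observations concern three thicknesses, three substrates and one preparation protocol.

In this Article, we show that mechanical stability alone enforces rules of this kind, whatever the protocol. We find necessary conditions on thickness and substrate attraction for each planar mode of failure, and we construct stable films that meet them up to constant factors. We also bound the lateral size of narrow voids, and the load that a severed film can carry. All of the results are analytical.

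The landscape view of tensile failure goes back to Sastry et al. (1997) and Debenedetti et al. (1999). They found that inherent structures develop voids below a density $\rho_S$ at which the tension is greatest. Later simulations examined the dependence on system size and cohesion (Altabet et al., 2016, 2018), the associated soft modes (Shimada and Oyama, 2020), and the growth of micro-cavities (Kaur et al., 2026). For films there are an approximate mean-field theory (Mittal et al., 2004) and dynamical simulations of the adhesive–cohesive crossover (Gersappe and Robbins, 1999). Rigorous results on cracks are available for one-dimensional chains (e.g., Jansen et al., 2020).

The closest theoretical precedent is the jump-to-contact instability, in which a gap closes once the gradient of the attraction exceeds the stiffness of the bodies (Pethica and Sutton, 1988; Smith et al., 1989). Shenoy and Sharma (2000) analyzed it for a flat, homogeneous, linearly elastic film. With van der Waals forces, their criterion gives a critical gap proportional to the fourth root of the thickness. That mechanism and that exponent are therefore not new. Those treatments, however, presuppose an elastic continuum or a perfect crystal, and a quenched film with voids is neither. To our knowledge, the bounds below are the first on void geometry that hold for disordered three-dimensional inherent structures. They also cover rough voids and voids of finite extent.

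## 2. Probing the Stability of Voids in Nanoscale Films

Three questions guide the analysis. When can a void extend across a film? When can it lie at a substrate, and when in the interior? What shapes remain when neither is possible?

We place $N$ particles between substrates at $z=0$ and $z=L$, in a laterally periodic cell of area $A$. In LJ units the energy is

$$U=\sum_{\rm pairs}\phi(r_{ij})+\sum_i\,[v(z_i)+v(L-z_i)],\qquad v(z)=\beta\left[\frac{2\sigma_w^6}{15z^9}-\frac1{z^3}\right]. \tag{1}$$

Pair sums include periodic images. We take $\sigma_w=1.0962$ and assume $H=L-2\sigma_w>0$. The substrates of Shah and Truskett correspond to $\beta\approx0.70$, $3.5$ and $17.4$. We consider three pair potentials.

- The *simulated* potential is $4(r^{-12}-r^{-6})$, truncated and shifted at $r_c=5/2$. Its tail amplitude is $\alpha=4$.
- The *full* LJ potential has $r_c=\infty$ and $\alpha=4$.
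- The *tunable* potential is $\phi_0(r)-\alpha r^{-6}$, with $0\le\alpha\le4$ and $r_c=\infty$. Here $\phi_0$ is the LJ potential truncated and shifted at $3/2$.

Write $\nabla^2\phi=\phi''+2\phi'/r$, which equals $528r^{-14}-120r^{-8}$ for the LJ form. Direct differentiation gives, for $3/2<r<r_c$ and $z>3/2$,

$$4\alpha r^{-7}\le\phi'\le6\alpha r^{-7},\qquad -\nabla^2\phi\ge18\alpha r^{-8},$$
$$2\beta z^{-4}\le v'\le3\beta z^{-4},\qquad -v''\ge10\beta z^{-5}. \tag{2}$$

Also, $v''(z)>0$ only for $z<\sigma_w$. Pairs with $r\le3/2$ will be called *short*.

Our main tool is the following inequality, whose idea is that of Earnshaw (1842). In any inherent structure, for any numbers $\psi_i$ assigned to the particles,

$$\sum_{\rm pairs}\nabla^2\phi(r_{ij})\,(\psi_i-\psi_j)^2+\sum_i[v''(z_i)+v''(L-z_i)]\,\psi_i^2\ \ge0. \tag{3}$$

To prove it, displace particle $i$ by $\psi_i$ along $x$, then along $y$, then along $z$. Each second variation of $U$ is nonnegative, and their sum is (3). A pair lying exactly at a cutoff is treated as lying beyond it. This is legitimate because the truncated term is nonpositive nearby, so deleting it gives a smooth upper bound on $U$ with the same local minimum.

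Equation (3) describes a resistor network in which only short pairs and substrate contacts can have positive conductance. Everything that acts across a void has negative conductance. Disorder causes no difficulty, because (3) needs neither a reference lattice nor elastic constants.

We next define the voids. A *cut* divides the particles into sets $P$ and $Q$, one of which may be empty, such that the following distances all exceed $3/2$:

- from a particle of $P$ to a particle of $Q$;
- from a particle of $Q$ to the lower substrate;
- from a particle of $P$ to the upper substrate.

We call these three kinds of connection *links*. A link has vertical extent $\zeta$ and *closing stiffness* $\kappa\ge0$, equal to $-\nabla^2\phi$ for a pair and $-v''$ for a substrate. A cut may be rough, and it may be partly adhesive and partly cohesive.

In the simulations, void space consists of the points farther than $1$ from every particle and farther than $(\sigma_w+1)/2$ from both substrates. Whenever it separates the substrates, a cut exists. One takes for $P$ the particles connected to the lower substrate through the complement of the void space.

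A *planar void* is an empty horizontal slab of width $g>3/2$. A *flat void* is an empty vertical cylinder of height $g>3/2$ and radius $R$ that fits in the cell. Either is *adhesive* if one face is a substrate, and *cohesive* otherwise. A material face is *dense* if every cube of side $2g$ resting on it contains at least $\nu g^3$ particles, for a fixed $\nu>0$. This condition ensures that $g$ is the actual width of the gap.

Finally, the scaling statements use one hypothesis.

**(S)** No two particles are closer than a fixed $r_0\in(0,1]$, and $\beta\le20$.

The symbols $c$ and $C$ denote positive constants that depend at most on $r_0$ and $\nu$, and that may change from line to line. They never depend on $N$, $A$, $L$, $g$, $\alpha$ or $\beta$.

## 3. Results and Discussion

We begin with voids that span the film, then establish when planar voids exist, and finally turn to the voids left to thicker films. The normal tension of an inherent structure is

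$$\tau=-p^{\perp}_{IS}=\frac1A\sum_iv'(L-z_i)=\frac1A\sum_iv'(z_i),$$

where the last equality is overall force balance. We also need the modulus

$$M=\frac1{AH}\sum_{\rm short}(\nabla^2\phi)_+\,(z_i-z_j)^2,$$

where $(\cdot)_+$ is the positive part.

**Theorem 1 (spanning voids).** *Every cut of every inherent structure satisfies*

$$\frac1A\sum_{\rm links}\kappa\,(1-\zeta/H)_+^2\le\frac MH. \tag{4}$$

*For the simulated potential, let $\bar\rho$ bound the number of particles per unit area in any horizontal slab of unit height. If a cut exists and $5/2\le\lambda\le H/2$, then*

$$\tau\le\frac{4\lambda M}{3H}+\frac{5\beta\bar\rho}{\lambda^3}. \tag{5}$$

*Under (S) and for $L\ge10$, it follows that $\tau\le C(L^{-1}+\beta^{1/4}L^{-3/4})$.*

*Proof.* Let $s(z)$ equal $0$ for $z\le\sigma_w$ and $1$ for $z\ge L-\sigma_w$, and be linear in between. In (3), take $\psi_i=-s(z_i)$ on $P$ and $\psi_i=1-s(z_i)$ on $Q$.

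A particle within $\sigma_w$ of the lower substrate belongs to $P$, and one within $\sigma_w$ of the upper substrate belongs to $Q$. Both have $\psi_i=0$, so no substrate term is positive. A short pair lies entirely in $P$ or entirely in $Q$, so it has $|\psi_i-\psi_j|\le|z_i-z_j|/H$. The positive terms of (3) therefore total at most $AM/H$.

For a pair link, $|\psi_i-\psi_j|\ge1-\zeta/H$. For a substrate link, $|\psi_i|\ge1-\zeta/H$. Discarding the other nonpositive terms gives (4).

Next, sum the vertical force balance over $P$, and add $\sum_Qv'(z_j)$ to both sides:

$$\tau A=\sum_{i\in P,\,j\in Q}\phi'(r_{ij})\frac{z_j-z_i}{r_{ij}}+\sum_{i\in P}v'(L-z_i)+\sum_{j\in Q}v'(z_j). \tag{6}$$

By (2), each link contributes at most $\zeta\kappa/3$. By (4), the links with $\zeta\le\lambda$ contribute at most $4\lambda AM/(3H)$ in total. The remaining interacting links end on a substrate. They contribute at most

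$$6\beta\bar\rho A\sum_{m\ge0}(\lambda+m)^{-4}\le5\beta\bar\rho A\lambda^{-3}.$$

This proves (5).

Under (S), $N\le CAL$ and each particle belongs to at most $C$ short pairs. Hence $\bar\rho\le C$, and $M\le C$ for $L\ge5$. For $L\ge10$, the choice $\lambda=\max\{5/2,(\beta L)^{1/4}\}$ is admissible and gives the last claim. ∎

Thus a sufficiently thick film that carries a fixed normal tension cannot contain a separating void, however rough.

For the two LJ potentials, $M$ can be bounded even without (S). Yuhjtman (2015) proved that $\sum(r^{-12}-2r^{-6})\ge-14.316N$ for every finite configuration. The bound extends to periodic configurations by taking large pieces, and it survives the deletion of pairs beyond $r_c$. If the total pair energy is nonpositive, then $\sum r^{-12}\le\sum r^{-6}$ over interacting pairs. It follows that $\sum r^{-12}\le14.316N$ and $M\le7600\,N/(AH)$.

How does the substrate attraction decide where a planar void can lie?

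**Theorem 2 (necessary conditions for planar voids).** *Assume (S). A planar adhesive void with a dense face satisfies*

$$g\ge c\,[1+(\beta L)^{1/4}]. \tag{7}$$

*If $r_c=\infty$, a planar cohesive void with dense faces satisfies*

$$g\ge c\,[1+(\alpha L)^{1/4}+(\alpha/\beta)^{1/3}]. \tag{8}$$

*For the simulated potential, the number of interacting pairs across any planar void is at most $C\min\{\beta,1/L\}$ per unit area.*

*Proof.* The void defines a cut. If $H<10g$, then $L<12g$, and the bounds $g^4\ge c\beta L$ and $g^4\ge c\alpha L$ are immediate. Suppose that $H\ge10g$, and tile the faces with squares of side $2g$.

In the adhesive case there are at least $cg$ particles per unit area within $3g$ of the exposed substrate. Each has $\kappa\ge c\beta g^{-5}$. Equation (4) gives $\beta g^{-4}\le C/L$, which proves (7).

In the cohesive case, pair the particles in cubes that face each other. This gives at least $cg^4$ links per unit area with $g\le\zeta\le5g$ and $r\le6g$. Each has $\kappa\ge c\alpha g^{-8}$, so (4) gives $\alpha g^{-4}\le C/L$.

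The same links exist whatever the value of $H$. Every term of (6) is nonnegative for a planar cut, so they imply $\tau\ge c\alpha g^{-3}$. On the other hand, $v'(z)\le3\beta z^{-4}$ for all $z$, and $v'(z)\le0$ for $z\le0.9$. Hypothesis (S) then gives $\tau=A^{-1}\sum v'(z_i)\le C\beta$. This completes (8).

For the simulated potential, each interacting pair across the void has $\kappa\ge c$ and contributes at least $c$ to (6). The bound $C\beta$ follows as above. The bound $C/L$ follows from (4) if $H\ge5$, and directly from (S) otherwise. ∎

The two substrate effects are opposite. A strong substrate pulls a narrow adhesive void shut, while a weak one cannot hold a narrow cohesive void open. Thickness works against both.

There is also a dynamical consequence. In a thick film there is an interval of widths at which no planar void with dense faces is stable. Such a void therefore cannot be opened continuously along a path of inherent structures.

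Necessary conditions could be far from sufficient, so we now construct stable films at the thresholds.

**Theorem 3 (sharpness).** *There are absolute constants $c,C$ with the following property. Let $0<\beta\le c$, $0\le\alpha\le c$ and $n\ge1$. Take any lateral cell commensurate with the triangular lattice of spacing $a=1.15$. For a suitable $L$, the tunable potential has an inherent structure consisting of:*

*(a) $n$ layers on one substrate and a planar adhesive void of width $g$, whenever $g\ge C[1+(\beta n)^{1/4}]$;*

*(b) $n$ layers on each substrate and a planar cohesive void of width $g$, whenever $g\ge C[1+(\alpha n)^{1/4}+(\alpha/\beta)^{1/3}]$.*

*Furthermore:*

*(c) Statement (a) also holds for the simulated potential, in the primitive lateral cell.*

*These films satisfy (S). If $n\ge3g$, their faces are dense for a fixed $\nu$, and $L$ is comparable to $n$.*

*Proof.* **Geometry.** Stack triangular layers in the face-centered-cubic sequence at heights $z_1<\dots<z_n$. Restrict $z_1/\sigma_w$ to $[0.8,0.9]$. Restrict each spacing to $[d_0-\delta,d_0+\delta]$, where

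$$d_0=(2^{1/3}-a^2/3)^{1/2}\approx0.905$$

and $\delta\le0.01$ is a small constant. Only nearest neighbors then interact through $\phi_0$. At spacing $d_0$, the interlayer bonds lie at its minimum.

In case (a), set $L=z_n+g$. In case (b), set $L=2z_n+g$ and add the mirror image of the stack in the midplane. Lateral forces vanish by threefold symmetry.

Write $v(z)=\beta\sigma_w^{-3}w(\xi)$, with $\xi=z/\sigma_w$ and $w=\frac2{15}\xi^{-9}-\xi^{-3}$. Since $\xi_k\ge0.78k$, we have

$$w'(0.8)<-3.8,\qquad w'(0.9)>1.1,\qquad 0\le\sum_{k\ge2}w'(\xi_k)<0.7,$$
$$w''(\xi_1)>17,\qquad w''(\xi_k)\ge-12(0.78k)^{-5},\qquad\sum_{k\ge2}12(0.78k)^{-5}<1.6. \tag{9}$$

**Equilibrium.** Let $F_k$ be the total downward force on layers $k,\dots,n$, per lateral lattice site. For $k\ge2$, let $d$ be the spacing below layer $k$, and put $b=(d^2+a^2/3)^{1/2}$. Then

$$F_k=3\phi_0'(b)\,d/b+O(\alpha+\beta).$$

The error is uniform in $n$. Indeed, two layers $m$ spacings apart attract with a tail force $O(\alpha m^{-5})$ per site, and at most $m$ such pairs of layers straddle a given plane. For small $\alpha$ and $\beta$, therefore, $F_k$ has opposite signs at $d=d_0\pm\delta$. Also,

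$$F_1=\beta\sigma_w^{-4}\sum_kw'(\xi_k)+O(\beta g^{-3})+O(\alpha g^{-3}),$$

where the last term occurs only in case (b). By (9) and the conditions on $g$, $F_1$ has opposite signs at $\xi_1=0.8$ and $\xi_1=0.9$.

The Poincaré–Miranda theorem states that a continuous map from an $n$-dimensional box to $\mathbb R^n$ has a zero if its $k$th component has opposite signs on the $k$th pair of faces, for every $k$ (Miranda, 1940). Hence all the $F_k$ vanish at some point of our box, and that point is an equilibrium.

**Stability in case (a).** Let $u_i$ be arbitrary displacements with the periodicity of the cell. Define

$$D=\sum_{\rm neighbors}|u_i-u_j|^2,\qquad Y_k=\sum_{i\in\text{layer }k}u_{i,z}^2.$$

The in-plane bonds have $\phi_0''(a)>0$ and $\phi_0'(a)>0$, so each controls its full relative displacement. At spacing $d_0$, an interlayer bond has $\phi_0'=0$ and $\phi_0''>0$, so it controls the relative displacement along the bond.

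Each particle above the first layer has three linearly independent bonds to a triangle of neighbors below it. The three bond extensions, together with the relative displacements within that triangle, bound its displacement relative to each of the three neighbors. The second variation of the $\phi_0$ terms is thus at least $c_0D$, for an absolute $c_0>0$. By continuity, such a bound persists for small $\delta$.

Two sites separated by a lattice vector of length $r$ can be joined by at most $Cr$ neighbor steps that stay in the stack. Use the same steps for all translates of the pair. The Cauchy–Schwarz inequality then gives

$$\sum_{\rm pairs}r_{ij}^{-8}|u_i-u_j|^2\le CD,\qquad Y_k\le2Y_1+2kD. \tag{10}$$

The first bound uses the convergence of the lattice sum of $r^{-6}$.

By (9) and (10), the remaining contributions to the second variation have these lower bounds:

- the pair tail, $-C\alpha D$;
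- the lower substrate, $\beta\sigma_w^{-5}(13Y_1-CD)$;
- the upper substrate, $-C\beta\sum_k(g+n-k)^{-5}Y_k\ge-C\beta g^{-4}(Y_1+nD)$.

Adding them gives

$$\delta^2U\ge[c_0-C(\alpha+\beta)-C\gamma ng^{-4}]\,D+[c\beta-C(\beta+\gamma)g^{-4}]\,Y_1, \tag{11}$$

with $\gamma=\beta$. Both brackets are positive under the hypotheses. The only zero modes are uniform lateral translations, which are exact symmetries. The configuration is therefore a local minimum.

**Stability in case (b).** Here the two halves could also slide past each other. We handle this with reflection positivity (Fröhlich et al., 1978). Let $X$ and $X'$ be configurations close to the lower stack, and let a bar denote reflection in the midplane. Then

$$U(X,\bar X')=U_0(X)+U_0(X')-\alpha\langle X,X'\rangle,\qquad\langle X,X'\rangle=\sum_{i,j}|x_i-\bar x'_j|^{-6},$$

where $U_0$ is the energy of one half, including its interaction with both substrates.

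The form $\langle\cdot,\cdot\rangle$ is positive semidefinite. To see this, write

$$r^{-6}=\frac1{24}\int_0^\infty m^4\,\frac{e^{-mr}}r\,dm.$$

The lateral Fourier coefficients of the periodized kernel $e^{-mr}/r$ are $(2\pi/A\omega)\,e^{-\omega h}e^{-\omega h'}$. Here $\omega^2=m^2+q^2$, $q$ is the lateral wavenumber, and $h,h'$ are the distances from the midplane. Each Fourier term is thus a positive semidefinite form. Consequently,

$$U(X,\bar X')\ge\tfrac12\,[U(X,\bar X)+U(X',\bar X')],$$

and it suffices to prove local minimality among mirror-symmetric configurations.

Let $R_{ij}=|x_i-\bar x_j|$. For $j$ in layer $k$,

$$R_{ij}\ge r_{ij},\qquad\sum_iR_{ij}^{-8}\le C(g+n-k)^{-5},\qquad|u_i-\bar u_j|^2\le2|u_i-u_j|^2+8u_{j,z}^2.$$

By (10), the interaction between the halves contributes at least $-C\alpha D-C\alpha g^{-4}(Y_1+nD)$. The opposite substrate is now at distance at least $c(g+n)$, so it contributes at least $-C\beta(g^{-4}Y_1+D)$. Thus (11) holds for the energy per half, with $\gamma=\alpha$. Both brackets are again positive.

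**Case (c).** Use hexagonal-close-packed stacking, with spacings in $[0.86,0.92]$. Equation (9) still holds. In the primitive cell each layer moves rigidly, so in-plane pairs play no role.

The three nearest interlayer bonds have $\phi''>45$ and $\phi'/r>-2.7$. Their squared direction cosine with the vertical lies between $0.62$ and $0.66$. By threefold symmetry, normal and lateral motions decouple. These bonds supply a normal stiffness above $80$ and a lateral stiffness above $16$ per gap. Their downward force is below $-6.8$ at spacing $0.86$, and above $1.4$ at spacing $0.92$.

Throughout the box, exactly four further shells lie within the cutoff. In the following list, $m$ is the multiplicity, $p$ is the number of gaps spanned and $\ell$ is the lateral separation.

| $m$ | $p$ | $r^2\ge$ | $\zeta\le$ | $\ell^2\le$ |
|---|---|---|---|---|
| 3 | 1 | 2.50 | 0.92 | 1.77 |
| 6 | 1 | 3.82 | 0.92 | 3.09 |
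| 1 | 2 | 2.95 | 1.84 | 0 |
| 6 | 2 | 4.28 | 1.84 | 1.33 |

For these pairs, $0<\phi'\le24r^{-7}$ and $\phi''\ge-168r^{-8}$. Their force across a gap lies between $0$ and $\sum24\,mp\,\zeta r^{-8}<5.1$. The sign conditions on $F_k$ therefore hold for small $\beta$.

By Cauchy–Schwarz, these shells reduce the normal stiffness per gap by at most $\sum168\,mp^2\zeta^2r^{-10}<26$. They reduce the lateral stiffness by at most $\sum84\,mp^2\ell^2r^{-10}<8.4$. The pair terms of the second variation thus total at least $7\sum_k|u_{k+1}-u_k|^2$. The substrate estimates are unchanged, which completes the proof. ∎

Theorems 2 and 3 determine the minimum width of both kinds of planar void, up to constant factors, for the tunable potential with small $\alpha$ and $\beta$. Part (c) also shows that the tension bound of Theorem 1 is optimal. Take $n$ large and $g$ at the threshold in (a). Then (2) gives

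$$\tau\ge c\beta g^{-3}\ge c\beta^{1/4}L^{-3/4}.$$

We now ask what happens to a void that is too narrow to be planar. The next bound applies to any shape and orientation.

**Theorem 4 (localized voids).** *In an inherent structure, let $Q$ be a set of particles in a ball $B$ of radius $R$. Suppose that each particle of $Q$ is farther than $3/2$ from both substrates and from every particle of $B$ not in $Q$. Let $K$ be the total closing stiffness of these connections, counting only the particles of $Q$ within $R/2$ of the center. Then*

$$K\le\frac4{R^2}\sum(\nabla^2\phi)_+\,r^2, \tag{12}$$

*where the sum is over short pairs with a member in $Q$. Under (S), $K\le CR$ for $R\ge1$.*

*Consequently, under (S), a flat void with dense faces obeys*

$$\min\{R,L\}\le Cg^4/\beta\ \ \text{(adhesive)},\qquad\min\{R,L\}\le Cg^4/\alpha\ \ \text{(cohesive, }r_c=\infty). \tag{13}$$

*Proof.* Let $\theta(x)=(1-|x-x_0|/R)_+$, where $x_0$ is the center of $B$ and distance is measured in the periodic cell. In (3), put $\psi_i=\theta(x_i)$ on $Q$ and $\psi_i=0$ elsewhere.

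No substrate term is positive. A short-pair partner of a particle of $Q$ lies either in $Q$ or outside $B$. In both cases $|\psi_i-\psi_j|\le r_{ij}/R$. Each connection counted in $K$ enters (3) with weight at least $1/4$. This proves (12). Under (S), the sum in (12) is at most $CR^3$.

For (13), set $R'=\min\{R,L/4\}$. If $R'<16g$, the claim follows from $\alpha\le4$ and $\beta\le20$. Otherwise, choose the face of the void that has the greater distance to the substrate behind it. Center a ball of radius $R'$ at the middle of that face, and let $Q$ be the particles of the ball on its material side.

The void separates $Q$ from the other particles of the ball. The substrate behind the face is at least $L/4-g/2>3/2$ from $Q$, and the other substrate is at least $g$ from it. The hypotheses therefore hold.

Count cubes as in Theorem 2, over the disk of radius $R'/4$. This gives $K\ge c\beta R'^2g^{-4}$ in the adhesive case and $K\ge c\alpha R'^2g^{-4}$ in the cohesive case. Comparison with $K\le CR'$ proves (13). ∎

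For a fixed width, (13) leaves only two possibilities: the film is thin, or the void has bounded radius. This is a precise form of the distinction between planar and bubble-like voids. It persists as $L\to\infty$.

For the simulated potential, the same conclusion holds for cohesive voids whose faces interact. A fixed number of interacting pairs per unit area would give $K\ge cR'^2$, which bounds $R'$.

Finally, we examine orientation. The planar voids seen in the simulations were parallel to the substrates. Narrow perpendicular slits cannot be long at any thickness, because smooth substrates offer no lateral support.

**Theorem 5 (perpendicular slits).** *Take the simulated potential and assume (S). Suppose that the region $0<x<g$, $|y|<R$, $0<z<L$ of an inherent structure is empty, with $g>3/2$ and $R\ge5$. Suppose also that the cell contains the rectangle $-5/2<x<g+R$, $|y|<R$. Then at most $CL$ interacting pairs cross the slit with one end in $x\ge g$, within horizontal distance $R/4$ of the point $(g,0)$.*

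*Proof.* Add only the $x$ and $y$ variations in the derivation of (3). The substrate terms disappear. For a pair with lateral separation $\ell$, $\nabla^2\phi$ is replaced by

$$48r^{-8}\left[1-2r^{-6}-4(1-3.5r^{-6})\,\ell^2/r^2\right].$$

If $3/2<\ell\le r<5/2$, the last term in the bracket has magnitude above $1.36$. This follows by checking $r\le2$ and $r\ge2$ separately. The whole expression is then at most $-17r^{-8}$.

Set $\varrho=R-5/2$. For $x\ge g$, take $\psi=(1-t/\varrho)_+$, where $t$ is the horizontal distance from $(g,0)$. Take $\psi=0$ elsewhere.

An interacting pair with a member in the support of $\psi$ either crosses the slit or has $|\psi_i-\psi_j|\le r_{ij}/\varrho$. Pairs of the second kind contribute at most $C\varrho^2L/\varrho^2=CL$. Crossing pairs contribute negatively, and each of those counted in the statement contributes at most $-c$. ∎

The relevant part of the slit has area of order $RL$. If its faces interact through a fixed number of pairs per unit area, then $R$ is bounded independently of $L$ and $\beta$.

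## 4. Summary and Conclusions

Table 1 collects the selection rules for voids of a given width. Its first, third and fourth rows have the morphologies that Shah and Truskett found for ultrathin films on weak substrates, ultrathin films on strong substrates, and thicker films.

**Table 1.** Stable voids of width $g$ with dense faces, for $r_c=\infty$. Comparisons are up to constant factors. "Excluded" follows from Theorem 2, and "exists" refers to the films of Theorem 3. Wherever a planar mode is excluded by thickness, Theorem 4 bounds the radius of the corresponding flat void.

| Thickness | Substrate | Planar adhesive | Planar cohesive |
|---|---|---|---|
| $\alpha L\lesssim g^4$ | $\beta\ll\alpha/g^3$ | exists | excluded |
| $\alpha L\lesssim g^4$ | $\alpha/g^3\lesssim\beta\lesssim g^4/L$ | exists | exists |
| $\alpha L\lesssim g^4$ | $\beta\gg g^4/L$ | excluded | exists |
| $\alpha L\gg g^4$ | $\beta\gg g^4/L$ | excluded | excluded |
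| $\alpha L\gg g^4$ | $\beta\lesssim g^4/L$ | exists | excluded |

These rules have a simple origin. The material around a void must resist the attraction between its faces. It can supply a stiffness per unit area of at most order $1/\min\{R,L\}$, and the substrates can supply a force per unit area of at most order $\beta$. The exclusions use only local minimality in a fixed cell. They therefore hold for any parent temperature and any minimization algorithm, and for structures reached under plane stress or shear.

Several questions remain open. The theorems identify which voids can exist, and not which of them a quench will select. They do not give the ensemble-averaged equation of state or $\rho_S$. We have not optimized the constants, and we do not claim to locate the crossover observed between $L=5$ and $L=10$. A finite cutoff also removes the pair constraint on cohesive gaps wider than $r_c$.

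On the side of sharpness, existence for arbitrary lateral cells is proved for the tunable potential with small $\alpha$ and $\beta$. For the simulated potential it is proved only for adhesive voids in the primitive cell, again with small $\beta$. Whether the radius bound (13) is attained is unresolved. Since (4) and (12) have explicit constants and involve only particle coordinates, evaluating them on quenched films would show how closely typical weak spots approach the limits of stability.

## References

Altabet, Y. E., Stillinger, F. H., Debenedetti, P. G., 2016. A cavitation transition in the energy landscape of simple cohesive liquids and glasses. J. Chem. Phys. 145, 211905.

Altabet, Y. E., Fenley, A. L., Stillinger, F. H., Debenedetti, P. G., 2018. Cavitation transition in the energy landscape: Distinct tensile yielding behavior in strongly and weakly attractive systems. J. Chem. Phys. 148, 114501.

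Debenedetti, P. G., Stillinger, F. H., Truskett, T. M., Roberts, C. J., 1999. The equation of state of an energy landscape. J. Phys. Chem. B 103, 7390–7397.

Earnshaw, S., 1842. On the nature of the molecular forces which regulate the constitution of the luminiferous ether. Trans. Camb. Phil. Soc. 7, 97–112.

Fröhlich, J., Israel, R., Lieb, E. H., Simon, B., 1978. Phase transitions and reflection positivity. I. Commun. Math. Phys. 62, 1–34.

Gersappe, D., Robbins, M. O., 1999. Where do polymer adhesives fail? Europhys. Lett. 48, 150–155.

Jansen, S., König, W., Schmidt, B., Theil, F., 2020. Distribution of cracks in a chain of atoms at low temperature. arXiv:2011.12213.

Kaur, P., Ottolenghi, N., Lerner, E., Richard, D., Bouchbinder, E., 2026. Large dilatational hyperelasticity of glasses en route to cavitation failure. arXiv:2603.12964.

Miranda, C., 1940. Un'osservazione su un teorema di Brouwer. Boll. Unione Mat. Ital. 3, 5–7.

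Mittal, J., Shah, P., Truskett, T. M., 2004. Using energy landscapes to predict the properties of thin films. J. Phys. Chem. B 108, 19769–19779.

Pethica, J. B., Sutton, A. P., 1988. On the stability of a tip and flat at very small separations. J. Vac. Sci. Technol. A 6, 2490.

Sastry, S., Debenedetti, P. G., Stillinger, F. H., 1997. Statistical geometry of particle packings. II. "Weak spots" in liquids. Phys. Rev. E 56, 5533–5543.

Shah, P., Truskett, T. M., 2005. Intrinsic vulnerabilities to mechanical failure in nanoscale films. arXiv:cond-mat/0502303.

Shenoy, V., Sharma, A., 2000. Stability of a thin solid film with interactions. arXiv:cond-mat/0005324.

Shimada, M., Oyama, N., 2020. Gas-liquid phase separation at zero temperature: mechanical interpretation and implications for gelation. arXiv:2011.12489.

Smith, J. R., Bozzolo, G., Banerjea, A., Ferrante, J., 1989. Avalanche in adhesion. Phys. Rev. Lett. 63, 1269.

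Yuhjtman, S. A., 2015. A sensible estimate for the stability constant of the Lennard-Jones potential. arXiv:1501.05248.
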